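# A two-row proof of the completeness of the independence axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grädel and Väänänen proved that Symmetry and Constancy completely axiomatize the independence atoms $u\perp v$ of team semantics. We give a proof of a few lines. It uses one team with two rows, which does not depend on the premises. A separate section extends the construction to atoms between sets of variables and determines the exact worst-case size of a smallest counterexample.

## 1. The theorem

Fix a set of variables containing all variables under discussion. A *team* $X$ is a set of assignments ("rows") of values to these variables. It satisfies the atom $u\perp v$ if

$$\forall s,s'\in X\ \ \exists t\in X:\qquad t(u)=s(u)\ \text{ and }\ t(v)=s'(v). \tag{1}$$

The variables $u$ and $v$ may coincide. For a set $T$ of atoms, write $T\models\varphi$ if every team satisfying $T$ satisfies $\varphi$. Write $T\vdash\varphi$ if $\varphi$ is derivable from $T$ by these rules:

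- **Symmetry:** from $u\perp v$ infer $v\perp u$.
- **Constancy:** from $u\perp u$ infer $v\perp u$.

**Theorem 1** (Completeness of the Independence Axioms). *For every set $T$ of atoms and all variables $x,y$,*
$$T\vdash y\perp x\quad\Longleftrightarrow\quad T\models y\perp x .$$

This is Theorem 4 of Grädel and Väänänen [4], where it is stated for finite $T$.

## 2. The proof

Note first that

> (∗) if $u$ or $v$ is constant on $X$, then $X$ satisfies $u\perp v$.

Indeed, in (1) take $t=s'$ if $u$ is constant, and $t=s$ if $v$ is constant.

**Soundness.** For Symmetry, exchange $s$ and $s'$ in (1). For Constancy, the atom $u\perp u$ gives $s(u)=t(u)=s'(u)$ for all $s,s'\in X$. So $u$ is constant and (∗) applies.

**Completeness.** Suppose $T\models y\perp x$, and consider the following team. (If $x$ and $y$ are the same variable, the first two columns are one column.)

| $x$ | $y$ | every other variable |
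|:-:|:-:|:-:|
| 0 | 0 | 0 |
| 1 | 1 | 0 |

No row has $y=0$ and $x=1$, so the team violates $y\perp x$. It therefore violates some atom $u\perp v$ of $T$. By (∗), both $u$ and $v$ lie in $\{x,y\}$. So $T$ contains one of
$$y\perp x,\qquad x\perp y,\qquad x\perp x,\qquad y\perp y .$$
The first is the goal. The goal follows from the second by Symmetry, from the third by Constancy, and from the fourth by Constancy and then Symmetry. ∎

This is the entire proof. It uses no outside result and no finiteness assumption, and it works over any fixed domain with at least two elements. The team is as small as possible, since a team with at most one row satisfies every atom.

## 3. Previous proofs and what is new

The earlier proofs for teams that I know start from a non-derivable atom. They build a team from $T$ and then verify that it satisfies each premise. To compare them, suppose that $x\ne y$, that there are $n$ variables, and that $V=\{z: z\perp z\in T\}$ has $k$ elements.

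- **Grädel and Väänänen [4]** use the domain $V\cup\{0,1\}$. Their team consists of all assignments with $s(z)=z$ for $z\in V$ and $s(x)=s(y)\in\{0,1\}$. They check a premise in three cases, according to whether it meets $V$, meets $\{x,y\}$ but not $V$, or meets neither. The last two cases require mixing two rows into a third.

- **Geiger, Paz and Pearl [3]** axiomatized independence between sets of random variables, using a minimal non-derivable atom and a parity construction. Kontinen, Link and Väänänen [7] adapted this to databases, and Galliani and Väänänen [2, Theorem 6] to teams. Specialized to Theorem 1, the team in [2] consists of all 0/1 assignments that vanish on $V$ and agree on $x$ and $y$. The premises are again checked by cases.

- **Hannula, Kontinen and Link [5, Theorem 2]** treat unary atoms together with keys. They start with two rows that differ on every variable not provably constant. They then add witnesses for the premises in an inductive construction.

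| Proof | Rows | Values | Team depends on $T$? |
|---|---|---|---|
| [4] | $2(k+2)^{n-k-2}$ | $k+2$ | yes |
| [2], specialized | $2^{n-k-1}$ | 2 | yes |
| [5] | possibly infinitely many | possibly infinitely many | yes |
| Section 2 | 2 | 2 | no |

**What is new.** These constructions make a variable constant only when $T$ forces it. Section 2 makes every variable constant except the two in the goal. Observation (∗), which is needed for soundness anyway, then handles every premise that mentions any other variable. This removes the set $V$, the construction of a model from $T$, the mixing of rows, and the case-by-case verification of the premises. No minimal counterexample, parity argument or induction takes their place.

**Credit.** Two-row counterexamples are classical for functional dependencies; see the proof of Armstrong's theorem [1] given in [4]. Our two rows occur in [2], inside the larger team, as the pair witnessing failure of the goal. The point here is that for Theorem 1 all the other rows can be discarded. I also recall related treatments of variables outside the goal: the membership algorithm of [3] deletes them, and the completeness proof for pregeometries in [8] sends them to a fixed element. I have not found the proof in Section 2 in the literature.

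## 4. Supplement: atoms between sets of variables

This section is not needed for Theorem 1. It shows what becomes of the two-row team for larger atoms, where two rows are known not to suffice (see [6, Section 8]).

For finite, possibly overlapping sets of variables $A,B$, define $A\perp B$ as in (1), with $t$ agreeing with $s$ on $A$ and with $s'$ on $B$. Write $AB$ for $A\cup B$. In this section $\vdash$ refers to the rules of [2]:

- **Empty set:** $A\perp\emptyset$.
- **Symmetry:** from $A\perp B$ infer $B\perp A$.
- **Weakening:** from $A\perp BC$ infer $A\perp B$.
- **Constancy:** from $A\perp A$ infer $A\perp B$.
- **Exchange:** from $A\perp B$ and $AB\perp C$ infer $A\perp BC$.

The first four rules are sound directly from the definition, as in Section 2. For Exchange, apply $A\perp B$ to $s,s'$ to obtain $t$, and then apply $AB\perp C$ to $t,s'$.

Completeness of these rules is known [2, 3, 7]. Paolini and Väänänen [8] record a counterexample bound of $2^n$ rows, where $n$ counts the variables of the premises and the goal together. Making all other variables constant gives a sharp bound in terms of the goal alone. The parity construction and the recursive splitting below are ideas of [3].

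**Theorem 2.** *Let $m=|AB|$. If $T\nvdash A\perp B$, then some 0/1 team with at most $\max(2,2^{m-1})$ rows satisfies $T$ and violates $A\perp B$. For every $m\ge1$ this bound is best possible, even if arbitrary values are allowed.*

For a nonempty finite set $U$ of variables, let $X_U$ consist of the 0/1 assignments that vanish outside $U$ and, if $|U|\ge2$, have an even number of ones. It has $\max(2,2^{|U|-1})$ rows. The team of Section 2 is $X_{\{x,y\}}$.

**Lemma 3.** *The team $X_U$ violates $C\perp D$ if and only if $C\cap U$ and $D\cap U$ either overlap or partition $U$ into two nonempty parts.*

*Proof.* Variables outside $U$ are constant, so we may assume $C,D\subseteq U$. Every variable in $U$ takes both values, so the atom fails if $C$ and $D$ overlap. It holds if either set is empty.

Now let $C,D$ be disjoint and nonempty. If some $w\in U$ lies outside $CD$, then any 0/1 values on $CD$ extend to a row, because the parity can be corrected at $w$. So the atom holds. If $CD=U$, choose $c\in C$ and $d\in D$. Let $s$ have ones exactly at $c$ and $d$, and let $s'$ be the zero row. A witness $t$ would have exactly one 1, so the atom fails. ∎

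*Proof of Theorem 2.* We show by induction on $m$ that some $X_W$ with $\emptyset\ne W\subseteq AB$ is a counterexample.

Since $T\nvdash A\perp B$, both $A$ and $B$ are nonempty. Put $U=AB$. By Lemma 3, $X_U$ violates $A\perp B$, so we are done if it satisfies $T$. Suppose instead that it violates an atom $C\perp D$ of $T$. Weakening and Symmetry give $T\vdash (C\cap U)\perp(D\cap U)$.

We claim that $T\vdash P\perp Q$ for some partition of $U$ into nonempty sets $P,Q$. By Lemma 3, either $C\cap U$ and $D\cap U$ form such a partition, or they share a variable $c$. In the second case $T\vdash\{c\}\perp\{c\}$. This atom cannot be the goal, so $U\neq\{c\}$. Constancy then gives $T\vdash\{c\}\perp (U\setminus\{c\})$, which proves the claim.

Put $A_1=A\cap P$, $B_1=B\cap P$, $A_2=A\cap Q$ and $B_2=B\cap Q$. Then $T\vdash A_1B_1\perp A_2B_2$, and hence $T\vdash A_2B_2\perp B_1$. If both atoms $A_i\perp B_i$ were derivable, Exchange and Symmetry would give

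$$\begin{aligned}
A_1\perp B_1,\quad A_1B_1\perp A_2B_2\quad&\Longrightarrow\quad A_1\perp BA_2,\\
A_2\perp B_2,\quad A_2B_2\perp B_1\quad&\Longrightarrow\quad A_2\perp B,\\
B\perp A_2,\quad BA_2\perp A_1\quad&\Longrightarrow\quad B\perp A.
\end{aligned}$$

This contradicts $T\nvdash A\perp B$. So some $A_i\perp B_i$ is not derivable, and it has fewer than $m$ variables. By induction, some $X_W$ with $\emptyset\ne W\subseteq A_iB_i$ satisfies $T$ and violates $A_i\perp B_i$. It therefore violates $A\perp B$.

*Sharpness.* Every counterexample has at least two rows, which settles $m=1$. For $m\ge2$, partition $U=\{u_1,\dots,u_m\}$ into nonempty sets $A,B$. Let $T$ consist of all atoms $C\perp D$ with $C\cap D=\emptyset$ and $CD\subsetneq U$. By Lemma 3, $X_U$ satisfies $T$ and violates $A\perp B$, so $T\nvdash A\perp B$.

Let $X$ be any counterexample. No $c\in U$ is constant on $X$, since otherwise the premise $(A\setminus\{c\})\perp(B\setminus\{c\})$ would force $A\perp B$ to hold in $X$. So each $u_i$ takes at least two values. The premises $\{u_1,\dots,u_i\}\perp\{u_{i+1}\}$, for $1\le i\le m-2$, show that every combination of the values of $u_1,\dots,u_{m-1}$ occurs in $X$. Hence $|X|\ge2^{m-1}$. ∎

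## References

1. W. W. Armstrong, Dependency structures of data base relationships. *Information Processing 74*, 1974, 580–583.
2. P. Galliani and J. Väänänen, On dependence logic. In *Johan van Benthem on Logic and Information Dynamics*, Springer, 2014. arXiv:1305.5948.
3. D. Geiger, A. Paz and J. Pearl, Axioms and algorithms for inferences involving probabilistic independence. *Information and Computation* 91 (1991), 128–141.
4. E. Grädel and J. Väänänen, Dependence and independence. *Studia Logica* 101 (2013), 399–410. arXiv:1208.5268.
5. M. Hannula, J. Kontinen and S. Link, On independence atoms and keys. arXiv:1404.4468.
6. B. Kenig and D. Suciu, Integrity constraints revisited: from exact to approximate implication. arXiv:1812.09987.
7. J. Kontinen, S. Link and J. Väänänen, Independence in database relations. *WoLLIC 2013*, Lecture Notes in Computer Science, Springer, 179–193.
8. G. Paolini and J. Väänänen, Dependence logic in pregeometries and ω-stable theories. *Journal of Symbolic Logic* 81 (2016). arXiv:1310.7719.

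Theorem and section numbers refer to the arXiv versions.
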